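\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pro}{Property}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\JJ}{\mathbb J}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\meas}{\operatorname{meas}}

\begin{document}

\title{Invariant Tori for Arbitrary Analytic Perturbations of the Euler Top and of Other Properly Degenerate Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study integrable Hamiltonians with $d+1$ degrees of freedom and only $d$ frequencies, under a real analytic perturbation on which no nondegeneracy is imposed at any order. We prove that invariant tori asymptotically fill the phase space for most values of the small parameter, and for all small values in the presence of a suitable reversing symmetry. It follows that, for a non-spherical rigid body in an arbitrary analytic potential, the proportion of quasiperiodic motions tends to one at high energy. This was previously known for generic potentials.
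\end{abstract}

\section{Introduction}

Our subject is the measure of the set of quasiperiodic motions of the Hamiltonian system
\begin{equation}\label{H}
H_\eps(x)=h(I(x))+\eps P(x,\eps),\qquad x\in M.
\end{equation}
Here $(M,\sigma)$ is a real analytic symplectic manifold of dimension $2d+2$, $I=(I_1,\dots,I_d)$ are action variables, $h$ and $P$ are real analytic, and $\eps>0$ is small. Since there are $d+1$ degrees of freedom and only $d$ frequencies $\omega=\partial_Ih$, the integrable part is \emph{properly degenerate}. The classical examples are the Euler top and a particle in a central field in $\R^3$. In both of them $d=2$, and the missing degree of freedom is the direction of the angular momentum.

Kolmogorov's theorem gives invariant tori of nearly full measure under any small analytic perturbation of a nondegenerate system. It does not apply to (\ref{H}). Arnold (\cite{Arnold1}) treated the fast heavy rigid body by using the symmetry about the vertical to remove one degree of freedom. Without such a symmetry one relies on his theorem for properly degenerate systems (\cite{Arnold2}), where the missing frequency and its twist are supplied by the average of $P$; see \cite{CP,Fejoz} for later versions and \cite{HLY} for frequencies appearing at several orders of $\eps$. In this way Mazzocco (\cite{Mazzocco}) proved a KAM theorem for fast rotations in a \emph{generic} analytic potential. All these results place a nondegeneracy condition on the perturbation. For arbitrary analytic perturbations there are Nekhoroshev estimates, due to Benettin and Fass\`o (\cite{BF}) for the symmetric top and to Bambusi, Fus\`e and Sansottera (\cite{BFS}) for central fields, but they hold on finite time intervals.

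The conditions on $P$ fail in simple situations. The average may vanish identically (Example \ref{ex1}), and the higher averages contain small divisors and are in general out of reach of computation. Thus the following question has remained:
\begin{itemize}
\item[] \emph{Are most motions of (\ref{H}) quasiperiodic, whatever the analytic perturbation is?}
\end{itemize}
A related question concerns the finitely many lower dimensional tori that survive from a resonant torus of a nondegenerate system. There Qian, Li and Yang (\cite{QLY}) allowed the nondegeneracy of the perturbation to appear at any finite order, and Tong, Qin and Li (\cite{TQL}) have recently removed it. Those tori form a set of measure zero, so the question above is not covered.

We fix some terminology. Let $\T^n=\R^n/2\pi\Z^n$. A \textbf{Diophantine torus} is a real analytic embedded invariant torus on which the flow is analytically conjugate to a linear flow with Diophantine frequency vector. We write $\meas$ for the Liouville measure.

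We begin with the rigid body with a fixed point. Its state is $(R,m)\in SO(3)\times\R^3=T^*SO(3)$, where $m$ is the angular momentum in the body, and its Hamiltonian is
\begin{equation}\label{top}
H(R,m)=\sum_{i=1}^3\frac{m_i^2}{2A_i}+\langle W(R),m\rangle+V(R).
\end{equation}
The term containing $W$ accounts for gyroscopic or magnetic forces.

\begin{theorem}\label{thmtop}
Let $A_1,A_2,A_3>0$ be not all equal, and let $V$ and $W$ be arbitrary real analytic functions on $SO(3)$. For $\eta>0$ let $\mathcal Q_\eta$ be the union of the Diophantine tori of (\ref{top}), of dimension two or three, on which the length $\ell$ of $m$ satisfies $\max\ell\le(1+\eta)\min\ell$. Then
\[
\lim_{E\to\infty}\frac{\meas(\{H\le E\}\cap\mathcal Q_\eta)}{\meas\{H\le E\}}=1 .
\]
\end{theorem}

Theorem \ref{thmtop} is a case of a general result on (\ref{H}), for which we use the following assumptions.
\begin{itemize}
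\item[\textbf{(S1)}] $I$ is a proper real analytic map of $M$ onto a connected open set $B\subset\R^d$, with connected fibres $M_a=I^{-1}(a)$. Its components are in involution and generate a free action of $\T^d$. The function $P$ is real analytic on $M\times(-\eps_0,\eps_0)$.
\item[\textbf{(S2)}] The $d\times(d+1)$ matrix $(\partial_I^2h,\partial_Ih)$ has rank $d$ at some point of $B$.
\end{itemize}
By (S1), $\Sigma_a=M_a/\T^d$ is a closed connected symplectic surface. Condition (S2) follows from either the Kolmogorov or the isoenergetic condition. For $d=2$ it says that the ratio of the frequencies is not constant. The next assumption is needed only for the second part of the theorem.
\begin{itemize}
\item[\textbf{(S3)}] Either the surfaces $\Sigma_a$ are not spheres, or there is a real analytic involution $\iota$ of $M$ which satisfies $\iota^*\sigma=-\sigma$, $I\circ\iota=I$, $H_\eps\circ\iota=H_\eps$, and maps no orbit of $\T^d$ to itself.
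\end{itemize}
Let $\cT_\eps$ be the union of the Diophantine tori of $H_\eps$, of dimension $d$ or $d+1$, on which each $I_j$ oscillates by at most $\sqrt\eps$. (For its measurability, see Appendix \ref{A}.)

\begin{theorem}\label{main}
Assume \emph{(S1)} and \emph{(S2)}, and let $C\subset M$ be compact.
\begin{itemize}
\item[$\mathbf{i)}$] For every perturbation $P$,
\[
\lim_{\rho\to0}\frac1\rho\int_0^\rho\meas(C\setminus\cT_\eps)\,d\eps=0 .
\]
\item[$\mathbf{ii)}$] If \emph{(S3)} holds as well, then $\meas(C\setminus\cT_\eps)\to0$ as $\eps\to0$.
\end{itemize}
\end{theorem}

\begin{remark}
Tori of dimension $d$ have to be admitted, as $P=0$ shows. The theorem does not extend to systems with two missing degrees of freedom; see Example \ref{ex2}.
\end{remark}

\begin{remark}
Part i) says that $\meas(C\setminus\cT_\eps)\to0$ along a set of parameters of density one at $0$. We do not know whether exceptional parameters can occur when (S3) fails. For the rigid body they are removed by scaling. The perturbation is fixed before $\eps$ tends to $0$, and we obtain no rate of convergence.
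\end{remark}

Part ii) applies to weakly non-spherical force fields. The inequalities on $U$ below hold for the attraction of any spherical distribution of positive mass.

\begin{cor}\label{central}
Let $U$ be real analytic on $(0,\infty)$, with $U'>0$ and $(r^3U')'>0$. Suppose that $U$ is not of the form $c_1/r+c_2$ or $c_1r^2+c_2$. Let $V$ be any real analytic function on $\R^3\setminus\{0\}$, and let
\[
H_\eps(q,p)=\tfrac12\langle p,p\rangle+U(r)+\eps V(q),\qquad r=\langle q,q\rangle^{1/2}.
\]
Let $\mathcal O$ be the set of states with nonzero angular momentum whose unperturbed orbit stays in a compact part of $\R^3\setminus\{0\}$. Then the Diophantine tori of $H_\eps$ cover each compact subset of $\mathcal O$ up to a set whose measure tends to $0$ as $\eps\to0$.
\end{cor}

In the proof we attach to each Diophantine value $a$ of the actions the first order $\kappa(a)\le\infty$ at which the averaged Hamiltonian is not constant on $\Sigma_a$. If $\kappa(a)$ is finite, we average finitely many times, far beyond that order, before applying a KAM theorem. This technique is used in \cite{HLY,QLY}, where the nondegeneracy is a hypothesis. Here it is proved. Under (S3) it comes from the topology of $\Sigma_a$, and in general it is obtained by treating $\eps$ as an additional action. If $\kappa(a)=\infty$, we show that for almost every such $a$ the perturbation series converge. Convergence in the absence of formal obstructions is a principle that goes back to R\"ussmann (\cite{Russmann}); alternatives of this kind also appear in \cite{CG,EFK}. Our reduction of the linearized equation adapts the one in \cite{LGJV}.

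Section \ref{abstract} contains the convergence theorem. Theorem \ref{main} is proved in Section \ref{proof}. In Section \ref{examples} we deduce Theorem \ref{thmtop} and Corollary \ref{central} and give two examples.

\section{Abstract Hamiltonian systems}\label{abstract}

We use the maximum norm for vectors, the induced norm for matrices, and $|k|=\sum|k_j|$ for $k\in\Z^d$. The letter $c$ denotes positive constants which may change from line to line.

In this section $x=(\theta,I,z)\in\T^d\times\R^d\times\R^2$ are canonical coordinates. The components of a vector $v$ are written $v^\theta,v^I,v^z$, and $[f]$ is the average of $f$ over $\theta$. Let $\Lambda\subset\R^d$ be compact and let $Z\subset\R^2$ be a closed disc. Consider a real analytic Hamiltonian
\[
H_\eps=h(I)+\eps P(\theta,I,z,\eps)
\]
which is holomorphic and bounded on the complex $3s_0$-neighborhood of $\T^d\times\Lambda\times Z\times\{0\}$, where $0<s_0\le1$. Its vector field is $X=\JJ\nabla H_\eps$, with $\JJ$ the standard symplectic matrix. The derivative $X'$ of $X$ in $x$ satisfies
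\begin{equation}\label{ham}
X'^\top\JJ+\JJ X'=0 .
\end{equation}

\subsection{A General Theorem}

For $a\in\Lambda$ put $D=\langle\omega(a),\partial_\theta\rangle$, $\partial=\partial_{(\theta,z)}$ and $K_0(\theta,z)=(\theta,a,z)$. By a \emph{series} we mean a formal power series in $\eps$ whose coefficients are smooth real functions on $\T^d\times Z$. Assume:
\begin{itemize}
\item[\textbf{(A1)}] There is $\gamma>0$ such that every $a\in\Lambda$ satisfies
\begin{equation}\label{dio}
\det\partial_I^2h(a)\ne0,\qquad|\langle k,\omega(a)\rangle|\ge\gamma|k|^{-d}\quad(0\ne k\in\Z^d).
\end{equation}
\item[\textbf{(A2)}] For every $a\in\Lambda$ there is a series $w$ without constant term such that $[w^\theta]=0$, $[w^z]=0$, and $K=K_0+w$ satisfies
\begin{equation}\label{inv}
DK=X(K),\qquad(\partial K)^\top\JJ\,\partial_\theta K=0 .
\end{equation}
\end{itemize}

\begin{theorem}\label{conv}
Assume \emph{(A1)} and \emph{(A2)}. For all sufficiently small $\eps$ and all $(a,z)\in\Lambda\times Z$, the series $K(\cdot,z)$ converges and parametrizes a Diophantine $d$-torus of $H_\eps$, and $|w|\le c\eps$. These tori cover $\T^d\times\Lambda\times Z$ up to a set whose measure tends to $0$ as $\eps\to0$.
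\end{theorem}

We shall also use the classical KAM theorem, with constants that depend polynomially on the data. The statement below is a weakened form of the main theorem of Biasco and Chierchia \cite{BC} (see also \cite[Theorem 5.1]{BC2}), in which the smallness condition and the measure estimate are explicit powers of the quantities involved. A subscript $\delta$ denotes the complex $\delta$-neighborhood.

\begin{theorem}[\cite{BC}]\label{KAM}
For each $n\ge2$ there is $b_n>0$ with the following property. Let $0<\delta\le\frac12$, and let $\mathcal D\subset\R^n$ be any set of diameter at most $1/\delta$. Let $\mathfrak h(p)$ and $f(p,q)$ be real analytic on $\mathcal D_\delta\times\T^n_\delta$, and suppose that there
\[
|\partial_p^2\mathfrak h|\le1/\delta,\qquad|f|\le\delta^{b_n},
\]
while $|\det\partial_p^2\mathfrak h|\ge\delta$ on $\mathcal D$. Then Lagrangian Diophantine tori of $\mathfrak h+f$, contained in $(\mathcal D_\delta\cap\R^n)\times\T^n$, cover $\mathcal D\times\T^n$ up to a set of measure at most $\delta$.
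\end{theorem}

The rest of this section proves Theorem \ref{conv}. All constants in it are independent of $a\in\Lambda$ and of the step of the iteration.

\subsection{KAM step}

For a series $f=\sum\eps^kf_k$ set
\[
\|f\|_{s,t,r}=\sum_{k\ge0}r^k\sup\{|f_k|:\ |\mathrm{Im}\,\theta|<s,\ \mathrm{dist}(z,Z)<t\}.
\]
Finiteness of this norm includes the assertion that the $f_k$ extend holomorphically. The norm is submultiplicative, and it does not increase when some powers of $\eps$ are discarded. Let $s,t\le s_0$, let $\eta$ be small, and suppose that $r$, $\|w\|$ and $\|\Delta\|$ are at most $\eta$. Expanding $X$ in its Taylor series at $(x,\eps)=(K_0,0)$, we get for $K=K_0+w$
\begin{equation}\label{comp}
\begin{gathered}
\|X(K)\|\le c,\qquad\big\|X'(K)-X'(K_0)|_{\eps=0}\big\|\le c\eta,\\
\|X(K+\Delta)-X(K)-X'(K)\Delta\|\le c\|\Delta\|^2 .
\end{gathered}
\end{equation}
Let $D^{-1}f$ be the solution $u$ of $Du=f-[f]$ with $[u]=0$. By (\ref{dio}),
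\begin{equation}\label{sd}
\|D^{-1}f\|_{s-\delta,t,r}\le c\,\delta^{-2d}\|f\|_{s,t,r}.
\end{equation}

\begin{lemma}\label{linear}
There are $\eta,c>0$ with the following property. Let $s_0/4\le s\le s_0$, $0<t\le s_0$, $0<r\le\eta$, $l\ge0$ and $1\le n\le\infty$. Suppose that
\begin{itemize}
\item[\textbf{(H1)}] $K=K_0+w$ satisfies (\ref{inv}) modulo $\eps^n$, $w$ has no constant term, and $\|w\|_{s,t,r}+\|\partial w\|_{s,t,r}\le\eta$;
\item[\textbf{(H2)}] $\Delta$ and $E$ are series divisible by $\eps^l$, with $[\Delta^\theta]=0$, $[\Delta^z]=0$ and
\begin{equation}\label{lin}
D\Delta-X'(K)\Delta\equiv E\pmod{\eps^{l+n}}.
\end{equation}
\end{itemize}
Then the part $\Delta^\flat$ of $\Delta$ of degree less than $l+n$ satisfies
\[
\|\Delta^\flat\|_{s-2\delta,t,r}\le c\,\delta^{-6d}\|E\|_{s,t,r}\qquad(0<2\delta<s).
\]
For $n=\infty$ the congruences are equalities and $\Delta^\flat=\Delta$.
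\end{lemma}

\begin{proof}
Below, $\equiv$ means congruence modulo $\eps^{l+n}$. Let $Y$ be the constant matrix that sends $y=(y^I,y^z)$ to $(0,y^I,y^z)$. Since $\partial_\theta K^\theta$ is the identity at $\eps=0$, we can write
\begin{equation}\label{dec}
\Delta=(\partial_\theta K)\alpha+Yy
\end{equation}
with series $\alpha,y$ divisible by $\eps^l$. Put
\[
Q=(\partial K)^\top\JJ Y,\qquad \Xi=(\partial_\theta K^\theta)^{-1}\big(X'(K)Y\big)^\theta,\qquad e=(\partial_\theta K^\theta)^{-1}E^\theta .
\]
At $\eps=0$, $Q$ is a constant invertible matrix $Q_0$ of order $d+2$, and $\Xi$ is $\Xi_0=(\partial_I^2h(a),0)$. By (H1) and (\ref{comp}), $\|Q-Q_0\|+\|\Xi-\Xi_0\|\le c\eta$. For small $\eta$, the inverses of $Q$ and $\partial_\theta K^\theta$ are given by Neumann series.

Differentiating the first equation in (\ref{inv}) gives $D\partial K=X'(K)\partial K$ modulo $\eps^n$. Together with (\ref{ham}) and (\ref{lin}), this yields
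\[
D\big((\partial K)^\top\JJ\Delta\big)\equiv(\partial K)^\top\JJ E .
\]
By the second equation in (\ref{inv}), $(\partial K)^\top\JJ\Delta\equiv Qy$. Next, inserting (\ref{dec}) in (\ref{lin}) gives
\[
(\partial_\theta K)D\alpha+YDy-X'(K)Yy\equiv E,
\]
and the $\theta$-component of this is $D\alpha\equiv e+\Xi y$. Hence
\begin{equation}\label{sol}
y\equiv Q^{-1}\Big(D^{-1}\big((\partial K)^\top\JJ E\big)+\xi\Big),\qquad\alpha\equiv D^{-1}(e+\Xi y)+\beta,
\end{equation}
where the series $\xi$ and $\beta$ do not depend on $\theta$. They are subject to
\begin{equation}\label{means}
[e+\Xi y]\equiv0,\qquad[(\partial_\theta K^\theta)\alpha]\equiv0,\qquad[(\partial_\theta K^z)\alpha+y^z]\equiv0 .
\end{equation}
The first relation is the average of the equation for $\alpha$, and the other two are the normalization in (H2).

After substitution of (\ref{sol}), the relations (\ref{means}) form a linear system $\Gamma(\xi,\beta)\equiv v$ of order $2d+2$. By (\ref{sd}), $\|v\|\le c\,\delta^{-4d}\|E\|_{s,t,r}$. At $\eps=0$ the matrix of the system is
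\[
\Gamma_0(\xi,\beta)=\big(\partial_I^2h(a)(Q_0^{-1}\xi)^I,\ \beta,\ (Q_0^{-1}\xi)^z\big),
\]
which has a bounded inverse by (A1). The entries of $\Gamma$ are averages over real $\theta$, so in estimating them we may use (\ref{sd}) with the fixed loss $s_0/8$. Since $D^{-1}$ annihilates constants, we get $\|\Gamma-\Gamma_0\|\le c\eta$. For small $\eta$, therefore, $\|\Gamma^{-1}\|\le c$, and $(\xi,\beta)\equiv\Gamma^{-1}v$.

Now (\ref{dec}), (\ref{sol}) and (\ref{sd}) show that $\Delta$ is congruent to a series whose norm $\|\cdot\|_{s-2\delta,t,r}$ is at most $c\,\delta^{-6d}\|E\|_{s,t,r}$. Truncating that series gives $\Delta^\flat$.
\end{proof}

\subsection{Iteration Lemma}

Fix $\eta$ as in Lemma \ref{linear}. Let $K$ be the series in (A2), and let $K_j=K_0+w_j$ be its part of degree less than $2^j$. With a large constant $c_1$, define $r_0=\eta$ and
\[
\delta_j=\frac{s_0}{12\cdot2^j},\quad s_{j+1}=s_j-3\delta_j,\quad q_j=\frac{\eta\,\delta_j^{6d+1}}{c_12^{j+1}},\quad r_{j+1}=q_j^{2^{-j}}r_j .
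\]
Then $s_j$ decreases to $s_0/2$. Since $\log(1/q_j)=O(j+1)$, the sequence $r_j$ decreases to a limit $r_\infty>0$.

\begin{lemma}\label{iteration}
For every $j\ge0$,
\[
\|w_j\|_{s_j,s_j,r_j}+\|\partial w_j\|_{s_j,s_j,r_j}\le\eta(1-2^{-j}).
\]
\end{lemma}

\begin{proof}
We have $w_0=0$. Suppose that the estimate holds for $j$, and put $\Delta=K_{j+1}-K_j$ and $E=X(K_j)-DK_j$. By (A2), conditions (H1) and (H2) hold for $K_j$ with $l=n=2^j$.

The series $E$ is divisible by $\eps^{2^j}$, while $DK_j$ has degree less than $2^j$. So $E$ is the part of $X(K_j)$ of degree at least $2^j$. By (\ref{comp}), $\|E\|_{s_j,s_j,r_j}\le c$, and hence $\|E\|_{s_j,s_j,r_{j+1}}\le cq_j$. Lemma \ref{linear} and Cauchy's estimate give
\[
\|\Delta\|_{s_{j+1},s_{j+1},r_{j+1}}+\|\partial\Delta\|_{s_{j+1},s_{j+1},r_{j+1}}\le c\,\delta_j^{-6d-1}q_j\le\eta2^{-j-1},
\]
provided that $c_1$ is large enough.
\end{proof}

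\subsection{Convergence and measure estimate}

By Lemma \ref{iteration}, $\|w\|+\|\partial w\|\le\eta$ in the norm with indices $(s_0/2,s_0/2,r_\infty)$. Thus $K$ converges and solves (\ref{inv}), and $|w|+|\partial w|\le c|\eps|$ for $|\eps|\le r_\infty$.

We next compare the solutions $K=K_0+w$ and $\tilde K=\tilde K_0+\tilde w$ that belong to two points $a,\tilde a\in\Lambda$. The difference $\Delta=\tilde K-K$ satisfies (H2) with $l=0$, $n=\infty$ and
\[
E=\partial_\theta\tilde K\,\big(\omega(a)-\omega(\tilde a)\big)+X(\tilde K)-X(K)-X'(K)\Delta .
\]
For $r\le r_\infty$ let $u_1,u_2,u_3$ be the norms $\|\Delta\|_{s,s_0/2,r}$ with $s=s_0/4$, $3s_0/8$, $s_0/2$. Then
\[
u_3\le|a-\tilde a|+2\eta r/r_\infty,\qquad u_2^2\le u_1u_3,
\]
the latter by the three lines theorem and the Cauchy--Schwarz inequality. When $u_3\le\eta$, Lemma \ref{linear} and (\ref{comp}) give
\[
u_1\le c|a-\tilde a|+cu_2^2\le c|a-\tilde a|+cu_1u_3 .
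\]
Fix $r$ small. For $|a-\tilde a|$ below a fixed threshold the last term is at most $u_1/2$, so $u_1\le c|a-\tilde a|$. Above the threshold this inequality is trivial. As $\tilde w-w$ has no constant term, we obtain
\[
|\tilde w-w|\le c\,\eps\,|a-\tilde a|\qquad\text{on }\T^d\times Z,\quad0<\eps\le r .
\]

Consequently the map $\Psi(\theta,a,z)=K(\theta,z)$, defined on the compact set $C=\T^d\times\Lambda\times Z$, differs from the identity by a map whose size and Lipschitz constant are at most $c\eps$. For small $\eps$ each $K(\cdot,z)$ is therefore an embedding, and its image is a Diophantine torus by (\ref{inv}) and (\ref{dio}). Moreover $\Psi^{-1}$ has Lipschitz constant at most $(1-c\eps)^{-1}$, so
\[
\meas\Psi(C)\ge(1-c\eps)^{2d+2}\meas C .
\]
Both $C$ and $\Psi(C)$ lie in the $c\eps$-neighborhood of $C$, whose measure tends to $\meas C$. Hence $\meas(C\setminus\Psi(C))\to0$, and Theorem \ref{conv} is proved.

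\section{Proof of Theorem \ref{main}}\label{proof}

We start with two reductions. For a constant $\mu\ne0$, the Hamiltonian $e^{\mu H_\eps}/\mu$ has the form (\ref{H}), and it has the same Diophantine tori and the same symmetries as $H_\eps$. The Hessian of its integrable part is $e^{\mu h}(\partial_I^2h+\mu\omega\omega^\top)$, and
\[
\det(\partial_I^2h+\mu\omega\omega^\top)=\det\partial_I^2h+\mu\,\omega^\top\mathrm{adj}(\partial_I^2h)\,\omega .
\]
At the point given by (S2), either $\det\partial_I^2h\ne0$, or the kernel of $\partial_I^2h$ is a line not orthogonal to $\omega$, in which case the coefficient of $\mu$ is nonzero. After choosing $\mu$, we may therefore assume by analyticity that $\det\partial_I^2h\ne0$ almost everywhere. Then almost every $a\in B$ satisfies (\ref{dio}) for some $\gamma\in\{1,\frac12,\frac13,\dots\}$.

To treat both parts together, let $\nu_\rho$ be the normalized Lebesgue measure on $[\rho/2,\rho]$ in part i), and the Dirac mass at $\rho$ in part ii). Call a compact set $C\subset M$ \emph{filled} if
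\[
\lim_{\rho\to0}\int\meas(C\setminus\cT_\eps)\,d\nu_\rho(\eps)=0 .
\]
The theorem follows if every compact set is filled; for part i) one sums over dyadic intervals. Finite unions of filled sets are filled. So it is enough to cover almost all of $M$ by countably many filled sets. From now on we fix $\gamma$, let $\Lambda$ be the set of $a\in B$ satisfying (\ref{dio}), and cover almost all of $I^{-1}(\Lambda)$.

\subsection{Normal form}

Let $\{f,g\}$ be the derivative of $f$ along the Hamiltonian flow of $g$. For a smooth function $f$ on $M$ put
\[
f^{(k)}(x)=\frac1{(2\pi)^d}\int_{\T^d}e^{-i\langle k,t\rangle}f(t\cdot x)\,dt,\qquad[f]=f^{(0)} .
\]
Then $\{f^{(k)},h\}=i\langle k,\omega\rangle f^{(k)}$. Choose an even smooth function $\psi$, equal to $1$ near $0$ and supported in $[-\frac12,\frac12]$. Set $\psi_k=\psi(|k|^d\langle k,\omega(I)\rangle/\gamma)$ and
\[
\cL f=\sum_{k\ne0}\frac{1-\psi_k}{i\langle k,\omega(I)\rangle}\,f^{(k)} .
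\]
On compact sets each derivative of the multipliers grows at most polynomially in $k$, so $\cL f$ is smooth. Moreover
\begin{equation}\label{hom}
f-\{\cL f,h\}=[f]+\sum_{k\ne0}\psi_kf^{(k)} .
\end{equation}
The last sum converges in $C^\infty$, and each of its terms vanishes near $I^{-1}(\Lambda)$. Hence it is flat on $I^{-1}(\Lambda)$, that is, it vanishes there with all its derivatives.

Near a fibre $M_a$, let $\pi$ be the nearest point projection onto $M_a$ for a $\T^d$-invariant real analytic metric. By (S1), $(I,\pi)$ identifies a neighborhood of $M_a$, analytically and equivariantly, with the product of a neighborhood of $a$ and $M_a$. So a smooth function has a Taylor series in $I-a$ whose coefficients are functions on $M_a$.

Let $\cA$ be the class of smooth functions on $M$ for which these coefficients are real analytic, for every $a\in\Lambda$. It contains the analytic functions and is closed under Poisson brackets and averaging. It is also closed under $\cL$. Indeed, by (\ref{dio}), a Taylor coefficient of $\cL f$ is a finite sum of series $\sum\mu_kg^{(k)}$, where $g$ is a Taylor coefficient of $f$ and $\mu_k$ grows at most polynomially. For analytic $g$, the $g^{(k)}$ decay exponentially on a complex neighborhood of $M_a$.

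For $\chi=\sum_{j\ge1}\eps^j\chi_j$ consider the Lie series
\begin{equation}\label{Lie}
H_\eps+\{H_\eps,\chi\}+\tfrac12\{\{H_\eps,\chi\},\chi\}+\cdots .
\end{equation}
The coefficient of $\eps^j$ is $R_j-\{\chi_j,h\}$, where $R_j$ is formed by Poisson brackets from $\chi_1,\dots,\chi_{j-1}$ and the Taylor coefficients of $H_\eps$ in $\eps$. Define recursively
\[
\chi_j=\cL R_j,\qquad N_j=[R_j].
\]
Then $\chi_j,N_j\in\cA$. By (\ref{hom}), the series (\ref{Lie}) equals
\begin{equation}\label{NF}
h(I)+\sum_{j\ge1}\eps^jN_j
\end{equation}
up to coefficients that are flat on $I^{-1}(\Lambda)$.

Suppose that $\iota$ is an involution as in (S3). It changes the sign of Poisson brackets, and $\iota(t\cdot x)=(-t)\cdot\iota(x)$. Thus $(f\circ\iota)^{(k)}=f^{(-k)}\circ\iota$ and $\cL(f\circ\iota)=-(\cL f)\circ\iota$. By induction,
\begin{equation}\label{parity}
\chi_j\circ\iota=-\chi_j,\qquad N_j\circ\iota=N_j .
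\end{equation}

\begin{definition}
The \emph{order} $\kappa(a)$ of $a\in\Lambda$ is the least $j$ for which $N_j$ is not constant on $M_a$. If there is no such $j$, then $\kappa(a)=\infty$. For $1\le\kappa\le\infty$, $\Lambda_\kappa$ denotes the set of points of order $\kappa$ that are Lebesgue density points of the set of all points of order $\kappa$.
\end{definition}

The order is a Borel function, so the sets $\Lambda_\kappa$ cover almost all of $\Lambda$. By inner regularity it suffices to prove:
\begin{equation}\label{goal}
I^{-1}(\Lambda')\text{ is filled for every compact }\Lambda'\subset\Lambda_\kappa,\quad1\le\kappa\le\infty .
\end{equation}

\begin{lemma}\label{flat}
Let $a\in\Lambda_\kappa$ and $j<\kappa$. There is a smooth function $n_j$ near $a$ such that $N_j-n_j(I)$ is flat on $M_a$.
\end{lemma}

\begin{proof}
In the coordinates $(I,\pi)$ fix $x_0\in M_a$ and put $n_j(I)=N_j(I,x_0)$. For each $x\in M_a$, the function $N_j(\cdot,x)-n_j$ vanishes at the points of order $\kappa$, which have density one at $a$. If its Taylor series at $a$ were not zero, the lowest homogeneous part would make the function nonzero in an open cone with vertex $a$, near the vertex. This contradicts the density.
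\end{proof}

\subsection{Infinite order}

Let $\Lambda'\subset\Lambda_\infty$ be compact. Near each orbit of $\T^d$ there are real analytic canonical coordinates $(\theta,I,z)$ as in Section \ref{abstract} (\cite{Nekhoroshev}). They are obtained by completing $I$ to Darboux coordinates near a point and moving the slice $\theta=0$ by the free action. So $I^{-1}(\Lambda')$ is a finite union of sets $\T^d\times\Lambda''\times Z$ in such charts, with $\Lambda''\subset\Lambda'$ compact. Condition (A1) holds for $\Lambda''$, and we verify (A2).

Let $a\in\Lambda''$, and let $\hat\Phi$ be the formal time-one map of $\chi$. It is formally symplectic. By (\ref{NF}) and Lemma \ref{flat}, $H_\eps\circ\hat\Phi$ equals $n(I,\eps)=h+\sum\eps^jn_j$ up to coefficients that are flat on $\{I=a\}$. Since $\det\partial_I^2h(a)\ne0$, there is a formal power series $\hat a=a+O(\eps)$ with $\partial_In(\hat a,\eps)=\omega(a)$. The substitution $I=\hat a$, made by Taylor's formula, annihilates the flat terms and their derivatives. Thus the vector field of $H_\eps\circ\hat\Phi$ equals $(\omega(a),0,0)$ at $I=\hat a$, and
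\[
K^\circ(\theta,z)=\hat\Phi(\theta,\hat a,z)
\]
satisfies the first equation in (\ref{inv}). It satisfies the second because the vectors $\partial_\theta$ lie in the kernel of the restriction of $\sigma$ to a level of $I$.

Both equations are preserved by a formal change $(\theta,z)\mapsto(\theta+\beta(z,\eps),\zeta(z,\eps))$. Take for $\zeta$ the formal inverse of $z\mapsto[(K^\circ)^z]=z+O(\eps)$, and then choose $\beta=O(\eps)$ to cancel the average of the angular displacement. This gives (A2). Theorem \ref{conv} now proves (\ref{goal}) for $\kappa=\infty$.

\subsection{Finite order}

Let $\kappa<\infty$. For $a\in\Lambda_\kappa$, the function $N_\kappa$ induces a nonconstant real analytic Hamiltonian $S_a$ on the surface $\Sigma_a$.

\begin{lemma}\label{twist}
Assume \emph{(S3)}. Then no nonempty open subset of $\Sigma_a$ consists of periodic points of the flow of $S_a$ with a common period.
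\end{lemma}

\begin{proof}
Otherwise the flow at some positive time is the identity on an open set, and by analyticity on all of $\Sigma_a$. So the flow is a nontrivial circle action. Near a fixed point it is conjugate to a nontrivial action by rotations. Hence the critical points of $S_a$ are isolated zeros of index one of its vector field, and their number is the Euler characteristic of $\Sigma_a$. There are at least two of them. It follows that $\Sigma_a$ is a sphere and that $S_a$ has exactly one maximum point. But then, by (S3) and (\ref{parity}), $\iota$ induces an involution of $\Sigma_a$ which preserves $S_a$ and has no fixed point. This is impossible.
\end{proof}

Let $\Lambda'\subset\Lambda_\kappa$ be compact. Fix an integer
\[
N\ge(2\kappa+d+2)\max\{1,b_{d+1},b_{d+2}\},
\]
and let $\Phi_\eps$ be the time-one map of $\sum_{j\le N}\eps^j\chi_j$. For small $\eps$ it is a smooth symplectic embedding of a fixed neighborhood of $I^{-1}(\Lambda')$, at distance $O(\eps)$ from the identity. Put $\Omega(a,\rho)=\{x\in M:|I(x)-a|<\rho\}$.

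\begin{lemma}\label{local}
For each $a\in\Lambda'$,
\[
\int\meas\big(\Phi_\eps(\Omega(a,\rho))\setminus\cT_\eps\big)\,d\nu_\rho(\eps)=o(\rho^d)\qquad(\rho\to0).
\]
\end{lemma}

\begin{proof}
In this proof the constants may depend on $a$.

\emph{Step 1: an analytic normal form.} Let $\tilde\chi_j$ and $\tilde N_j$ be the Taylor polynomials of $\chi_j$ and $N_j$ of degree $2N$ in $I-a$. They are real analytic near $M_a$, because $\chi_j,N_j\in\cA$. The time-one map $\tilde\Phi_\eps$ of $\sum_{j\le N}\eps^j\tilde\chi_j$ is real analytic in $(x,\eps)$ near $M_a\times\{0\}$.

For $\eps\le\rho$, the map $\Phi_\eps^{-1}\tilde\Phi_\eps$ moves the points of $\Omega(a,\rho)$ by $O(\rho^2)$. Hence $\Phi_\eps(\Omega(a,\rho))$ contains $\tilde\Phi_\eps(\Omega(a,\rho-c\rho^2))$, and the difference has measure $O(\rho^{d+1})$. It is therefore enough to prove the lemma for $\tilde\Phi_\eps$.

The coefficients of (\ref{Lie}) up to order $N$ contain derivatives of the $\chi_j$ of order at most $N$. So (\ref{NF}) and Lemma \ref{flat} give
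\begin{equation}\label{anf}
H_\eps\circ\tilde\Phi_\eps=\tilde h(I,\eps)+\eps^\kappa G(x,\eps)+f(x,\eps),\qquad|f|\le c\,(|I-a|+|\eps|)^{N+1},
\end{equation}
where
\[
\tilde h=h+\sum_{1\le j<\kappa}\eps^j\tilde N_j,\qquad G=\sum_{\kappa\le j\le N}\eps^{j-\kappa}\tilde N_j .
\]
All these functions are analytic, so the bound on $f$ also holds on a complex neighborhood of $M_a\times\{0\}$. The function $G$ is invariant under $\T^d$, and $G(\cdot,0)$ induces $S_a$ on $\Sigma_a$.

\emph{Step 2: the last action.} A component of a regular level of $S_a$ is a circle. Its preimage in $M_a$ is a compact connected component of a regular level of the $d+1$ commuting functions $I$ and $G(\cdot,0)$. The Liouville--Arnold theorem gives action-angle coordinates $(I,J,\vartheta)\in\R^d\times\R\times\T^{d+1}$ near it, analytic also in the parameter $\eps$. The $I_j$ can be taken among the actions because $\T^d$ acts freely. In these coordinates
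\[
G=g(I,J,\eps),\qquad\partial_Jg\ne0 .
\]
The flow of $S_a$ on the circle with label $J$ has period $2\pi/|\partial_Jg(a,J,0)|$. Under (S3), Lemma \ref{twist} shows that the analytic function $\partial_J^2g(a,\cdot,0)$ has only isolated zeros.

Since $S_a$ is analytic and not constant, its critical levels have measure zero. Given $\eta>0$, we can thus choose finitely many of these charts, each with a compact interval $\mathcal J$ of values of $J$, so that at $\eps=0$ the sets $\{I=a,\ J\in\mathrm{int}\,\mathcal J\}$ cover a compact subset of $M_a$ whose complement has measure less than $\eta$. In part ii) we also arrange that $\partial_J^2g(a,\cdot,0)\ne0$ on each $\mathcal J$. For small $\rho$ and $\eps\le\rho$, the sets
\begin{equation}\label{box}
\{|I-a|<\rho,\ J\in\mathcal J\}
\end{equation}
then cover $\Omega(a,\rho)$ up to measure $c\eta\rho^d$, with $c$ independent of $\eta$. As $\eta$ is arbitrary, it remains to prove the estimate for a single set (\ref{box}).

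Put
\[
\mathfrak h(I,J,\eps)=\tilde h(I,\eps)+\eps^\kappa g(I,J,\eps),\qquad\delta=\rho^{2\kappa+d+2}.
\]
For complex $|I-a|\le2\rho$ and $|\eps|\le2\rho$, and $(J,\vartheta)$ in a fixed complex neighborhood of $\mathcal J\times\T^{d+1}$, the second derivatives of $\mathfrak h$ are bounded and $|f|\le c\rho^{N+1}$. By the choice of $N$, the smallness condition of Theorem \ref{KAM} holds for small $\rho$, both for $n=d+1$ and for $n=d+2$.

\emph{Step 3: part ii).} Here $\eps=\rho$. On $\mathcal D=\{|I-a|<\rho\}\times\mathcal J$ we have
\[
\det\partial^2_{(I,J)}\mathfrak h=\rho^\kappa\big(\det\partial_I^2h(a)\cdot\partial_J^2g(a,J,0)+O(\rho)\big),
\]
whose absolute value exceeds $\delta$ for small $\rho$. By Theorem \ref{KAM}, Diophantine tori of (\ref{anf}) cover (\ref{box}) up to measure $\delta=o(\rho^d)$. On their images under $\tilde\Phi_\eps$ the actions $I$ oscillate by $O(\rho)$, so these images lie in $\cT_\eps$.

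\emph{Step 4: part i).} Now $\partial_J^2g$ may vanish identically. We regard $\eps$ as an action, conjugate to a new angle $\varphi$, and consider the two Hamiltonians
\begin{equation}\label{ext}
\mathfrak h(I,J,\eps)+\tfrac\lambda2\eps^2+f(I,J,\vartheta,\eps),\qquad\lambda=0,1,
\end{equation}
over $\mathcal D=\{|I-a|<\rho\}\times\mathcal J\times[\rho/2,\rho]$. For both of them $\eps$ is a first integral, and $(I,J,\vartheta)$ obey the equations of (\ref{anf}).

On $\mathcal D$ the block $\partial_I^2\mathfrak h=\partial_I^2h(a)+O(\rho)$ has a bounded inverse, and $\partial_I\partial_J\mathfrak h=O(\rho^\kappa)$. Hence the Schur complement of this block in the Hessian of $\mathfrak h+\frac\lambda2\eps^2$ has the form
\[
\begin{pmatrix}\mu_1&\mu_2\\ \mu_2&\mu_3+\lambda\end{pmatrix},\qquad\mu_2=\kappa\eps^{\kappa-1}\partial_Jg+O(\rho^\kappa),\qquad\mu_3=O(1).
\]
Its determinants $d_\lambda=\mu_1(\mu_3+\lambda)-\mu_2^2$ satisfy
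\[
\mu_2^2=\mu_3(d_1-d_0)-d_0 .
\]
Since $\partial_Jg\ne0$, we get $\max\{|d_0|,|d_1|\}\ge c\rho^{2\kappa-2}$ at each point of $\mathcal D$. Thus, for small $\rho$, $\mathcal D=\mathcal D^0\cup\mathcal D^1$, where the Hessian determinant of $\mathfrak h+\frac\lambda2\eps^2$ has absolute value at least $\delta$ on $\mathcal D^\lambda$. Apply Theorem \ref{KAM} on each piece. Outside a set of measure $2\delta=o(\rho^{d+1})$, every point of $\mathcal D\times\T^{d+2}$ lies on a Lagrangian Diophantine torus of one of the systems (\ref{ext}).

On such a torus $\eps$ is constant, because orbits are dense. Being Lagrangian, the torus is then tangent to the Hamiltonian field $\partial_\varphi$ of the function $\eps$. So it is the product of the $\varphi$-circle and an analytic invariant manifold of (\ref{anf}). The rotations in $\varphi$ commute with a minimal linear flow, so they are translations in the linearizing coordinates. The second factor is therefore a quotient torus with a linear flow. Its frequency vector is Diophantine, since its characters are characters of the big torus.

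As in Step 3, the images of these $(d+1)$-tori under $\tilde\Phi_\eps$ lie in $\cT_\eps$. Fubini's theorem and division by $\rho/2$ give the required estimate.
\end{proof}

\subsection{Measure estimate}

We now deduce (\ref{goal}) for finite $\kappa$. Lemma \ref{local} is not uniform in $a$, but the map $\Phi_\eps$ does not depend on $a$.

Let $B'$ be a small compact neighborhood of $\Lambda'$. On $B'$ consider the measure
\[
O\longmapsto\int\meas\big(\Phi_\eps(I^{-1}(O))\setminus\cT_\eps\big)\,d\nu_\rho(\eps).
\]
Since $I$ is a proper submersion and $\Phi_\eps$ preserves volume, this measure has a density $u_\rho$ which is bounded uniformly in $\rho$. Extend $u_\rho$ by zero, and let $e_\rho$ be the normalized indicator function of $\{|a|<\rho\}$. Lemma \ref{local} says that $u_\rho*e_\rho\to0$ at every point of $\Lambda'$. By dominated convergence,
\[
\int u_\rho\cdot(\mathbf 1_{\Lambda'}*e_\rho)=\int_{\Lambda'}u_\rho*e_\rho\longrightarrow0 .
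\]
As $\mathbf 1_{\Lambda'}*e_\rho\to\mathbf 1_{\Lambda'}$ in $L^1$, it follows that $\int_{\Lambda'}u_\rho\to0$. With $C=I^{-1}(\Lambda')$, this reads
\[
\int\meas(\Phi_\eps(C)\setminus\cT_\eps)\,d\nu_\rho(\eps)\longrightarrow0 .
\]
Finally, $\Phi_\eps(C)$ has the same measure as the compact set $C$ and lies in its $O(\eps)$-neighborhood, so $\meas(C\setminus\Phi_\eps(C))\to0$. Hence $C$ is filled. This proves (\ref{goal}), and with it Theorem \ref{main}.

\section{Examples}\label{examples}

Both mechanical applications use the action variables of Property \ref{actions}. There $\ell$ is the length of the angular momentum $L$, $\Pi$ is the period of the motion reduced by rotations, and $\Theta$ is the angle through which the system turns about $L$ during one such period.

\begin{proof}[Proof of Theorem \ref{thmtop}]
Let $H_0=\sum m_i^2/2A_i$. The dilation $(R,m)\mapsto(R,\eps m)$ carries the flow of (\ref{top}), up to a constant change of time, to the flow of
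\[
H_\eps=H_0+\eps\langle W(R),m\rangle+\eps^2V(R).
\]
The reduced motion of $H_0$ is given by Euler's equations. Outside a null set of $m$, its orbits are regular closed level curves of $(H_0,\ell)$. They form four connected families if the $A_i$ are distinct, and two if the body is symmetric.

By Montgomery's formula (\cite{Montgomery}), $\Theta$ equals $2H_0\Pi/\ell$ minus the signed solid angle enclosed by the curve, modulo $2\pi$. In each family, at fixed $\ell$, the period $\Pi$ tends to infinity as the curve approaches the separatrix or, for a symmetric body, the circle of equilibria. The solid angle stays bounded. Hence the analytic function $\Theta$ is not constant on any open set. By Property \ref{actions}, almost all of the phase space is covered by countably many manifolds $M$ satisfying (S1) and (S2), on each of which $I_2=\ell$ is bounded away from zero.

On each such $M$, for small $\eps$, the set $\cT_\eps$ lies in the dilated image of $\mathcal Q_\eta$. Put $F(r)=\meas(\{H_0\le r^2\}\setminus\mathcal Q_\eta)$. The part of $\{H_0\le1\}$ outside the dilated image of $\mathcal Q_\eta$ has measure $\eps^3F(1/\eps)$. Up to a set of arbitrarily small measure, $\{H_0\le1\}$ is a finite union of compact subsets of the manifolds $M$. Since $F$ is nondecreasing, part i) of Theorem \ref{main} gives
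\[
\Big(\frac\rho2\Big)^3F(1/\rho)\le\frac2\rho\int_{\rho/2}^\rho\eps^3F(1/\eps)\,d\eps\longrightarrow0 .
\]
So $F(r)=o(r^3)$ as $r\to\infty$. For large $E$ the set $\{H\le E\}$ lies between $\{H_0\le E/2\}$ and $\{H_0\le2E\}$, whose measures are constant multiples of $E^{3/2}$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{central}]
The effective potential $U+\ell^2/2r^2$ has derivative $(r^3U'-\ell^2)/r^3$. So it has at most one critical point, which is a nondegenerate minimum. Apart from the circular orbits, which form a null set, each orbit in $\mathcal O$ oscillates periodically about this minimum, and $\Theta$ is the angle between consecutive pericentres.

Suppose that $\Theta$ were constant on an open set of values of $(H_0,\ell)$. By analytic continuation towards lower energies, it would be constant on all orbits near an interval of stable circular orbits. By Bertrand's theorem in its local form (\cite{Bertrand}; see \cite[Appendix A]{Goldstein}), this happens only when $U$ is $c_1/r+c_2$ or $c_1r^2+c_2$ on that interval, hence everywhere. These cases are excluded. By Property \ref{actions}, almost all of $\mathcal O$ is covered by countably many manifolds $M$ satisfying (S1) and (S2).

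The involution $\iota(q,p)=(q,-p)$ reverses $\sigma$ and preserves $H_\eps$. It maps each reduced orbit to itself, so it preserves $M$ and $I$. It changes $L$ into $-L$, whereas the action of $\T^2$ preserves $L\ne0$. Thus (S3) holds, and part ii) of Theorem \ref{main} applies.
\end{proof}

\begin{example}\label{ex1}
In (\ref{top}) let $A_1<A_2<A_3$, $W=0$ and
\[
V(R)=f(Re_2),
\]
where $e_2$ is the middle axis of inertia and $f$ is any odd real analytic function on the unit sphere. For instance, $f(v)=v_1v_2v_3$ has no axis of continuous symmetry.

When the body turns about $L$, the vector $Re_2$ describes the circle $\langle v,L\rangle=m_2$ on the sphere. Since $f$ is odd, its mean over this circle is, for fixed $L$, an odd function of $m_2$. Every closed orbit of Euler's equations surrounds the first or the third axis. The half-turn about that axis preserves the orbit, commutes with the flow and changes the sign of $m_2$. Therefore $[V]=0$ identically. Averaging to first order produces no slow frequency for any potential of this infinite dimensional family, and Theorem \ref{thmtop} applies to all of them.
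\end{example}

\begin{example}\label{ex2}
The surfaces $\Sigma_a$ in Theorem \ref{main} cannot be replaced by closed manifolds of dimension four. Let $\mathcal Y$ be the mapping torus of a hyperbolic element of $SL(2,\Z)$, with local coordinates $(y_1,y_2,t)$. Give $\Sigma=\mathcal Y\times\T^1$ the symplectic form $dy_1\wedge dy_2+dt\wedge du$, where $u\in\T^1$. On $\T^d\times\R^d\times\Sigma$ take
\[
H_\eps=\tfrac12\langle I,I\rangle+\eps\sin u .
\]
For $\eps\cos u\ne0$ the motion on $\mathcal Y\times\{u\}$ is a suspension Anosov flow. It has positive entropy, and almost all of its orbits are dense. A continuous factor of a linear flow has zero entropy, so none of these orbits is the projection of a quasiperiodic motion. Hence the Diophantine tori have measure zero for every $\eps\ne0$.
\end{example}

\appendix
\section{Some Properties}\label{A}

\begin{pro}
The set $\{(x,\eps):x\in\cT_\eps\}$ is a countable union of compact sets, and so is $\mathcal Q_\eta$.
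\end{pro}

\begin{proof}
Embed $M$ analytically in a Euclidean space, and exhaust $M\times(0,\eps_0)$ by compact sets $C_j$. Consider the triples $(K,\varpi,\eps)$, where $K:\T^n\to M$ conjugates the linear flow with frequency $\varpi$ to the flow of $H_\eps$, subject to the following conditions. The set $K(\T^n)\times\{\eps\}$ lies in $C_j$ and obeys the bound on the oscillation of $I$. The map $K$ is holomorphic and bounded by $j$ on $|\mathrm{Im}\,\theta|<1/j$, and $|K(\theta)-K(\theta')|\ge\mathrm{dist}(\theta,\theta')/j$ for real arguments. Finally, $|\varpi|\le j$ and $|\langle k,\varpi\rangle|\ge j^{-1}|k|^{-j}$ for $k\ne0$.

By Montel's theorem these triples form a compact set, and every torus in the definition of $\cT_\eps$ occurs for some $j$. The same argument applies to $\mathcal Q_\eta$.
\end{proof}

\begin{pro}\label{actions}
Let $H_0$ be the Hamiltonian of the Euler top or of an analytic central field in $\R^3$. Consider a closed orbit of the system reduced by $SO(3)$ which is a component of a regular level of $(H_0,\ell)$, with $\ell>0$. Its preimage in the phase space has a neighborhood $M$ which satisfies \emph{(S1)} with $d=2$, $I_2=\ell$, $H_0=h(I)$ and
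\[
\omega=(2\pi/\Pi,\ \Theta/\Pi).
\]
In particular, \emph{(S2)} holds if $\Theta$ is not constant on $M$.
\end{pro}

\begin{proof}
The group $SO(3)$ acts freely where $\ell>0$. The nearby levels of $F=(H_0,\ell)$ contain nearby closed reduced orbits. Let $M$ be the union of their preimages, over a small disc of values of $F$. Then $F$ is a proper submersion with connected fibres.

The flow of $\ell$ is the rotation about $L$ with unit angular velocity. After the time $\Pi$, the flow of $H_0$ moves a point by a rotation which fixes $L$, that is, by the flow of $\ell$ for some time $\Theta$. The group $SO(3)$ and the flow of $H_0$ together act transitively on a fibre of $F$, and they commute with both flows. So $\Pi$ and a branch of $\Theta$ are analytic functions of $F$. The stabilizer of any point under the joint flow of $(H_0,\ell)$ is generated by $(\Pi,-\Theta)$ and $(0,2\pi)$.

Let $\lambda=\Pi\,dH_0-\Theta\,d\ell$. The vector field symplectically dual to $\lambda$ preserves $F$, so its time-one map pulls $\sigma$ back to $\sigma\pm d\lambda$. That map is the identity, and hence $d\lambda=0$. Define $I_1$ by $2\pi\,dI_1=\lambda$, and put $I_2=\ell$. After shrinking the disc, $(I_1,I_2)$ are coordinates on it. They generate a free action of $\T^2$, and
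\[
dH_0=\frac{2\pi}{\Pi}\,dI_1+\frac{\Theta}{\Pi}\,dI_2 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arnold1} V. I. Arnold, Proof of a theorem of A. N. Kolmogorov on the invariance of quasi-periodic motions under small perturbations of the Hamiltonian, Russian Math. Surveys 18:5 (1963), 9--36.

\bibitem{Arnold2} V. I. Arnold, Small denominators and problems of stability of motion in classical and celestial mechanics, Russian Math. Surveys 18:6 (1963), 85--191.

\bibitem{BFS} D. Bambusi, A. Fus\`e, M. Sansottera, Exponential stability in the perturbed central force problem, Regul. Chaotic Dyn. 23 (2018), 821--841.

\bibitem{BF} G. Benettin, F. Fass\`o, Fast rotations of the rigid body: a study by Hamiltonian perturbation theory. Part I, Nonlinearity 9 (1996), 137--186.

\bibitem{Bertrand} J. Bertrand, Th\'eor\`eme relatif au mouvement d'un point attir\'e vers un centre fixe, C. R. Acad. Sci. Paris 77 (1873), 849--853.

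\bibitem{BC} L. Biasco, L. Chierchia, Explicit estimates on the measure of primary KAM tori, Ann. Mat. Pura Appl. 197 (2018), 261--281.

\bibitem{BC2} L. Biasco, L. Chierchia, Singular KAM theory, arXiv:2309.17041.

\bibitem{CP} L. Chierchia, G. Pinzari, Properly-degenerate KAM theory (following V. I. Arnold), Discrete Contin. Dyn. Syst. Ser. S 3 (2010), 545--578.

\bibitem{CG} L. Corsi, G. Gentile, Oscillator synchronisation under arbitrary quasi-periodic forcing, Comm. Math. Phys. 316 (2012), 489--529.

\bibitem{EFK} L. H. Eliasson, B. Fayad, R. Krikorian, Around the stability of KAM tori, Duke Math. J. 164 (2015), 1733--1775.

\bibitem{Fejoz} J. F\'ejoz, D\'emonstration du `th\'eor\`eme d'Arnold' sur la stabilit\'e du syst\`eme plan\'etaire (d'apr\`es Herman), Ergodic Theory Dynam. Systems 24 (2004), 1521--1582.

\bibitem{Goldstein} H. Goldstein, Classical Mechanics, 2nd ed., Addison-Wesley, 1980.

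\bibitem{HLY} Y. Han, Y. Li, Y. Yi, Invariant tori in Hamiltonian systems with high order proper degeneracy, Ann. Henri Poincar\'e 10 (2010), 1419--1436.

\bibitem{LGJV} R. de la Llave, A. Gonz\'alez, \`A. Jorba, J. Villanueva, KAM theory without action-angle variables, Nonlinearity 18 (2005), 855--895.

\bibitem{Mazzocco} M. Mazzocco, KAM theorem for generic analytic perturbations of the Euler system, Z. Angew. Math. Phys. 48 (1997), 193--219.

\bibitem{Montgomery} R. Montgomery, How much does the rigid body rotate? A Berry's phase from the 18th century, Amer. J. Phys. 59 (1991), 394--398.

\bibitem{Nekhoroshev} N. N. Nekhoroshev, Action-angle variables and their generalizations, Trans. Moscow Math. Soc. 26 (1972), 180--198.

\bibitem{QLY} W. Qian, Y. Li, X. Yang, Quasiperiodic Poincar\'e persistence at high degeneracy, Adv. Math. 436 (2024).

\bibitem{Russmann} H. R\"ussmann, \"Uber die Normalform analytischer Hamiltonscher Differentialgleichungen in der N\"ahe einer Gleichgewichtsl\"osung, Math. Ann. 169 (1967), 55--72.

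\bibitem{TQL} Z. Tong, Y. Qin, Y. Li, Proof of the Poincar\'e resonance conjecture, arXiv:2612.28524.

\end{thebibliography}

\end{document}
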